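# Optimal holomorphic extensions of jets of growing order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $L^2$-optimal extensions of $k$-jets along a submanifold of a compact complex manifold, with values in the $p$-th power of a positive line bundle. Finski found their asymptotics for fixed $k$. We give a complete asymptotic expansion, uniform for $k\le\lambda p$, where $\lambda$ is any number below the canonical radius of Ross and Witt Nyström. We deduce that Finski's formula persists for $k=o(\sqrt p)$, and we show that both ranges are sharp. For jets of arbitrary order, we locate the optimal extensions and prove the error function law for partial Bergman kernels, with no symmetry assumption.

## 1. Introduction

This paper describes the optimal extensions of holomorphic jets whose order grows with the tensor power of the line bundle.

Let $X$ be a compact connected complex manifold of dimension $n$, and let $Y$ be a connected closed complex submanifold of dimension $m<n$, with normal bundle $\varpi:N\to Y$. Let $(L,h^L)$ be a positive line bundle and $(F,h^F)$ a holomorphic Hermitian vector bundle on $X$. Put $\omega=c_1(L,h^L)$ and $g^{TX}=\omega(\cdot,J\cdot)$. We integrate against $dv_X=\omega^n/n!$; any other volume form can be absorbed into $h^F$. Set
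$$\mathcal H_p=H^0(X,L^p\otimes F),\qquad \mathcal F_p^k=H^0(X,L^p\otimes F\otimes\mathcal J_Y^k),\qquad \mathcal Q_p^k=\mathcal F_p^k\ominus\mathcal F_p^{k+1}.$$
The orthogonal projections onto $\mathcal H_p$ and $\mathcal F_p^k$ are denoted by $B_p$ and $B_p^{kY}$.

We view the space of jets $\mathcal G_p^k=H^0(Y,\mathrm{Sym}^kN^*\otimes L^p\otimes F)$ as the space of holomorphic sections of $\varpi^*(L^p\otimes F)$ over $N$ that are homogeneous of degree $k$. The leading Taylor term defines a map $\mathrm{Res}_{k,p}=\frac1{k!}\nabla^k|_Y:\mathcal F_p^k\to\mathcal G_p^k$. When this map is onto, the *optimal extension operator* $\mathrm E_{k,p}$ is the inverse of its restriction to $\mathcal Q_p^k$.

Identify $N$ with $TY^\perp$, and define
$$(\mathrm E^0_{k,p}g)(\exp u)=\rho(|u|)\,e^{-\pi p|u|^2/2}\,\mathrm{Par}\,g(u),\qquad u\in N.$$
Here $\rho$ is a fixed cut-off equal to $1$ near $0$, and $\mathrm{Par}$ is parallel transport along the normal geodesic. For **fixed** $k$, Finski [Fin22, Theorem 1.1] proved that $\mathrm E_{k,p}$ agrees with $\mathrm E^0_{k,p}$ up to a relative error $O(p^{-1/2})$. He also proved that the associated jet map is an asymptotic isometry, and pointed to the regime $k=[\epsilon p]$ as a further direction.

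In that regime the exponential map has to be replaced by the canonical tubular neighbourhood of Ross and Witt Nyström [RW17]. It consists of:

- a neighbourhood $M\subset N$ of $Y$, with a circle-invariant Kähler form $\omega_M=\varpi^*\omega+dd^c\Phi$;
- a proper moment map $H:M\to[0,\Lambda)$, where $\Lambda>0$ is called the *canonical radius*;
- a symplectic embedding $\Theta:M\to X$ that sends each orbit to the boundary of a holomorphic disc centred on $Y$.

In Section 2 we use these discs to define a metric $h_0$ on $\varpi^*F$ and an explicit pointwise lift $\mathcal T_p$ of $\Theta$, see (2.4). It carries sections of $\varpi^*(L^p\otimes F)$ to sections of $L^p\otimes F$. Let $\langle\cdot,\cdot\rangle_M$ be the $L^2$-product given by $e^{-\Phi}h^L$, $h_0$ and $\omega_M^n/n!$.

Fix $0<\lambda<\Lambda$ and an invariant function $\chi\in\mathscr C_c^\infty(M,[0,1])$ equal to $1$ near $\{H\le\lambda\}$. Write $\|g\|_\chi^2=\langle\chi g,g\rangle_M$.

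**Theorem 1.1.** *There are $b_1,b_2,\ldots\in\mathscr C_c^\infty(M,\mathrm{End}\,\varpi^*F)$ with the following property. For every $r\ge1$ there are $C,p_1$ such that, for $p\ge p_1$ and all $0\le k\le\lambda p$, the map $\mathrm{Res}_{k,p}$ is onto, and every $g\in\mathcal G_p^k$ satisfies*
$$\big\|\mathrm E_{k,p}g-B_p\mathcal T_p(bg)\big\|\le Cp^{-r}\|g\|_\chi,\qquad \Big|\|\mathrm E_{k,p}g\|^2-\langle bg,g\rangle_M\Big|\le Cp^{-r}\|g\|_\chi^2,\tag{1.1}$$
*where $b=\chi+\sum_{1\le j<r}p^{-j}b_j$. In particular, uniformly in $k\le\lambda p$, the map*
$$\textstyle\bigoplus_{j\le k}\big(\mathcal G_p^j,\|\cdot\|_\chi\big)\to\mathcal H_p/\mathcal F_p^{k+1},\qquad (g_j)\mapsto\sum_j\mathrm E_{j,p}g_j,$$
*is an isometry up to a factor $1+O(1/p)$.*

**Remark.** a) For $r=1$ the formula is explicit. By [DLM06], cf. [MM07, Remark 4.1.26], one may replace $B_p$ by the operator with kernel $p^ne^{-\pi p\,\mathrm{dist}^2/2}\,\mathrm{Par}$, cut off near the diagonal. The error is $O(1/p)$ in norm.

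b) The closest earlier result for $k\asymp p$ is that of Hedenmalm–Wennman [HW20], for a point in $\mathbb C$ and real-analytic weights. Our amplitude generalises their outer function.

c) The results of [Fin22] hold for manifolds of bounded geometry. We treat only compact $X$.

The next theorem recovers Finski's estimate and finds its range of validity.

**Theorem 1.2.** *There is $C>0$ such that, for large $p$, $0\le k\le\sqrt p$ and $g\in\mathcal G_p^k$,*
$$\|\mathrm E_{k,p}g-\mathrm E^0_{k,p}g\|\le C\Big(\sqrt{\tfrac{k+1}p}+\tfrac{k^2}p\Big)\|\mathrm E^0_{k,p}g\|.$$

**Remark.** The range $k=o(\sqrt p)$ is sharp. For a point in the round $\mathbb P^1$, we have $\|z^k\|^2=k!(p-k)!/(p+1)!$ and $\|\mathrm E^0_{k,p}z^k\|^2\sim k!/p^{k+1}$. The ratio tends to $e^{\alpha^2/2}$ when $k/\sqrt p\to\alpha$.

Extensions exist for large $p$ as long as $k/p$ stays below the Seshadri constant of $Y$. One might therefore hope that the asymptotic isometry holds in that whole range, for a suitable weight and measure on $N$. This is false.

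**Theorem 1.3.** *Let $X$ be a flat elliptic curve of area $1$ and injectivity radius $r_X$. Let $\deg L=1$, $F$ be trivial and $Y=\{y\}$. Then $\mathrm E_{k,p}$ exists for all $k\le p-2$, while $\Lambda=\pi r_X^2<1$. For almost every $y$ and every $\lambda_1\in(\Lambda,1)$, there is no pair of a compactly supported finite positive measure $\nu$ and a bounded Borel function $\Phi'$ on $N$ such that*
$$\|\mathrm E_{k,p}g\|^2=(1+o(1))\int_N|g|^2e^{-p\Phi'}d\nu\quad\text{uniformly for }k\le\lambda_1p.\tag{1.2}$$

The obstruction is an oscillation, comparable to the one Widom [Wid69] found for multiply connected domains.

We do not have a formula for $\mathrm E_{k,p}$ beyond $\Lambda$. Two consequences that one expects from such a formula do, however, hold for every $k$. For $\lambda\ge0$, let
$$\psi_\lambda=\sup\{\psi\in\mathrm{PSH}(X,\omega):\psi\le0,\ \psi\le\lambda\log d_Y^2+O(1)\},\qquad \mu(x)=\sup\{\lambda:\psi_\lambda(x)=0\},$$
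where $d_Y$ is the distance to $Y$. The set $\{\mu<\lambda\}$ is the *forbidden region*, and $\mu\circ\Theta=H$ by [RW17, Theorem 1.10]. Let $A_p$ be the *weight operator*, equal to $k$ on $\mathcal Q_p^k$, and put $T_{\mu,p}=B_p\mu B_p$.

**Theorem 1.4.** *The function $\mu$ is Lipschitz on $X$, and the following hold.*

*a) There is $C>0$ such that, for large $p$, we have $-C\le A_p-pT_{\mu,p}\le C\sqrt p$ on $\mathcal H_p$. Moreover, for every $k$ and every $s\in\mathcal Q_p^k$,*
$$\|(\mu-k/p)s\|\le Cp^{-1/2}\|s\|.$$

*b) Suppose that $\mu$ is differentiable at $x$ and $d\mu_x\ne0$. If $\sqrt p\,\exp_x^{-1}(x_p)\to Z$ and $(k_p-p\mu(x))/\sqrt p\to a$, then*
$$p^{-n}B_p^{k_pY}(x_p,x_p)\longrightarrow\frac1{\sqrt{2\pi}}\int_{-\infty}^{2\sqrt\pi\,(d\mu_x(Z)-a)/|d\mu_x|}e^{-t^2/2}dt\cdot\mathrm{Id}_{F_x}.$$

**Remark.** a) Part b) applies at every point with $0<\mu(x)<\Lambda$. By Rademacher's theorem and the coarea formula, it also applies, for almost every $\lambda$, at almost every point of $\{\mu=\lambda\}$ with respect to $(2n-1)$-dimensional Hausdorff measure.

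b) Ross–Singer [RS17] and Zelditch–Zhou [ZZ19a] proved the error function law under a holomorphic circle symmetry. The case without symmetry is raised in [ZZ19a]; see also Sun [Sun20]. In the plane, such laws are due to Hedenmalm–Wennman [HW20] and Cronvall–Wennman [CW25]. Molag [Mol26] treats special potentials in several variables.

c) For general submultiplicative filtrations, Finski [Fin24] proved that $A_p/p-T_{\mu,p}\to0$. The convergence holds in operator norm for finitely generated filtrations, and in normalised Schatten norms for bounded ones. The error function law requires precision $o(p^{-1/2})$ at the given point.

We now describe the tools. Cauchy's formula on the discs shows that the adjoint of $\mathcal T_p$ is exactly triangular for the filtration by vanishing order. We choose the amplitude so that $B_p\mathcal T_p$ is almost unitary, and a triangular, almost unitary operator is almost diagonal. For Theorem 1.4 we trap $A_p$ between two opposite curvature inequalities of Berndtsson [Ber09], used in the manner of Berndtsson–Lempert [BL16].

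Section 2 constructs $\mathcal T_p$. Section 3 proves Theorems 1.1 and 1.2. Sections 4 and 5 prove Theorems 1.3 and 1.4.

**Notation.** We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $\mathbb D$ is the closed unit disc. Unless stated otherwise, constants do not depend on $k$ or $p$. For large $p$, Hörmander's estimate and the Bochner–Kodaira formula give, for every $W^{1,2}$ section $v$ of $L^p\otimes F$,
$$\|v-B_pv\|\le Cp^{-1/2}\|\bar\partial v\|,\qquad\|\nabla v\|\le C(\|\bar\partial v\|+\sqrt p\,\|v\|).\tag{1.3}$$

## 2. Holomorphic discs and the transport of sections

In this section we recall the construction of [RW17] and lift it to sections.

### 2.1. The canonical tubular neighbourhood

Blow up $X\times\mathbb D$ along $Y\times\{0\}$. The central fibre contains $N$ as an open subset. If $(y,z)$ are coordinates on $X$ with $Y=\{z=0\}$, then $(y,w,\tau)$ with $z=\tau w$ are coordinates near $N$. The action $(x,\tau)\mapsto(x,e^{-i\theta}\tau)$ induces the rotation of $N$.

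**Theorem 2.1** ([RW17, Theorems 1.2, 1.4, 1.6]). *There are $\Lambda>0$, an invariant neighbourhood $V$ of the strict transform of $Y\times\mathbb D$, and a smooth invariant function $\Phi$ on $V$, vanishing over $|\tau|=1$, with the following properties.*

*a) The form $\Omega=\omega+dd^c\Phi$ is Kähler on the fibres $V_\tau$, and $\Omega^{n+1}=0$.*

*b) The leaves of $\ker\Omega$ are holomorphic sections of $V\to\mathbb D$.*

*c) The set $M=V_0$ is contained in $N$ and is stable under multiplication by $\mathbb D$. The function $H(u)=\frac d{dt}\big|_{t=0}\Phi(e^{t/2}u)$ is a proper map $M\to[0,\Lambda)$, vanishing exactly on $Y$.*

The canonical radius is the largest such $\Lambda$. Write the leaf through $u\in M$ as $\tau\mapsto(\gamma_u(\tau),\tau)$. Then
$$\gamma_u(0)=\varpi(u),\qquad\gamma_u'(0)\equiv u\bmod TY,\qquad\gamma_{e^{i\theta}u}(\tau)=\gamma_u(e^{i\theta}\tau),\tag{2.1}$$
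and $\Theta(u):=\gamma_u(1)$ is a diffeomorphism onto $V_1$.

Equip the pull-back of $L$ to $V$ with the metric $e^{-\Phi}h^L$, whose first Chern form is $\Omega$. It is flat along the leaves. Parallel transport therefore gives maps $\ell_u(\tau):L_{\gamma_u(\tau)}\to L_{\varpi(u)}$ that are holomorphic in $\tau$ and equivariant as in (2.1).

Since the leaves lie in the kernel of the curvature, $\ell_u(1)$ identifies $\Theta^*L$ with $(\varpi^*L,e^{-\Phi}h^L)$, *preserving both the metric and the connection*. In particular $\Theta^*\omega=\omega_M$.

### 2.2. The transport operator

The map $\Theta$ need not be holomorphic. Let $g^{TM}$ be the Kähler metric of $\omega_M$, and put
$$\varrho=\det{}_{g^{TM}}\Big(\frac{g^{TM}+\Theta^*g^{TX}}2\Big)^{1/2}.\tag{2.2}$$
The two metrics have the same volume form, so $\varrho\ge1$.

**Lemma 2.2.** *There are a unique Hermitian metric $h_0$ on $\varpi^*F|_M$ and unique isomorphisms $a_u(\tau):F_{\gamma_u(\tau)}\to F_{\varpi(u)}$, smooth in $(u,\tau)$ and holomorphic in $\tau$, such that $a_u(0)=\mathrm{Id}$ and*
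$$|a_u(\tau)\xi|^2_{h_0(u)}=\varrho(\tau u)\,|\xi|^2_{h^F}\quad\text{for }|\tau|=1.\tag{2.3}$$
*The metric $h_0$ is invariant, and $a_{e^{i\theta}u}(\tau)=a_u(e^{i\theta}\tau)$.*

*Proof.* Trivialise $\gamma_u^*F$ holomorphically on $\mathbb D$, with locally smooth dependence on $u$. The right side of (2.3) becomes a smooth loop $W_u$ of positive matrices.

By [PS86, Theorem 8.1.1], multiplication is a diffeomorphism from the product of the based unitary loops and the loops extending to holomorphic maps $\mathbb D\to\mathrm{GL}$ onto the smooth loops in $\mathrm{GL}$. Applying this to $W_u^{1/2}$ gives $W_u=c_u^*c_u$ with $c_u$ holomorphic. Take $a_u=c_u(0)^{-1}c_u$ and $h_0(u)=c_u(0)^*c_u(0)$.

Suppose $(a',h_0')$ is another solution, and put $c=a'a^{-1}$. On the circle, $h_0'c=(c^*)^{-1}h_0$. One side extends holomorphically and the other antiholomorphically, so $c$ is constant, and $c=\mathrm{Id}$. Uniqueness gives both the gluing and the equivariance. ∎

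For trivial $F$, $h_0$ is the geometric mean of $\varrho$ over each orbit. Define
$$(U_ps)(u)=\big(\ell_u(1)^{p}\otimes a_u(1)\big)s(\Theta(u)),\qquad(\mathcal T_pf)(\Theta(u))=\varrho(u)\big(\ell_u(1)^{p}\otimes a_u(1)\big)^{-1}f(u).\tag{2.4}$$
We extend $\mathcal T_pf$ by zero. By (2.3), for compactly supported $f$,
$$\langle s,\mathcal T_pf\rangle=\langle U_ps,f\rangle_M,\qquad\|\mathcal T_pf\|^2=\langle\varrho f,f\rangle_M.\tag{2.5}$$

For a section $f$ of a bundle pulled back from $Y$, let $P_jf(u)=\frac1{2\pi}\int_0^{2\pi}e^{-ij\theta}f(e^{i\theta}u)\,d\theta$ be its $j$-th Fourier mode. Different modes are orthogonal for any invariant weight.

**Lemma 2.3.** *If $s\in\mathcal F_p^k$, then $P_jU_ps=0$ for $j<k$, and $P_kU_ps=\mathrm{Res}_{k,p}s$.*

*Proof.* By equivariance, $\theta\mapsto(U_ps)(e^{i\theta}u)$ is the boundary value of the holomorphic function $\tau\mapsto(\ell_u(\tau)^p\otimes a_u(\tau))\,s(\gamma_u(\tau))$. By (2.1), this function equals $\tau^k(\mathrm{Res}_{k,p}s)(u)+O(\tau^{k+1})$. ∎

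**Lemma 2.4.** *Let $\lambda<\lambda'<\lambda''<\Lambda$. There is $c>0$ such that every $f\in\mathcal P_p:=\bigoplus_{k\le\lambda p}\mathcal G_p^k$ satisfies*
$$\|f\|_{L^2(\lambda'\le H\le\lambda'')}\le Ce^{-cp}\|f\|_{L^2(H\le\lambda')}.$$

*Proof.* By orthogonality we may assume $f\in\mathcal G_p^k$. Leaving aside the metric $h_0$, which does not depend on $p$, we have along each ray
$$\tfrac d{dt}\log\big(|f|^2e^{-p\Phi}\big)(e^{t/2}u)=k-pH(e^{t/2}u).\tag{2.6}$$
The function $H$ increases strictly along rays, because $\Phi$ is strictly plurisubharmonic on the fibres.

Fix $\lambda<\lambda_2<\lambda_3<\lambda'$. By (2.6), the values of $|f|^2e^{-p\Phi}$ on the part $\lambda'\le H\le\lambda''$ of a ray are at most $e^{-cp}$ times its values on the part $\lambda_2\le H\le\lambda_3$. Now integrate in polar coordinates. ∎

## 3. Asymptotics of the extension operator

Section 3.1 shows that $B_p\mathcal T_p$ is asymptotically isometric on holomorphic sections. Sections 3.2 and 3.3 deduce Theorems 1.1 and 1.2.

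### 3.1. Comparison of two complex structures

We use the Bergman kernel expansion [BBS08, §2.5 and Theorem 3.1], cf. [MM07]. Away from the diagonal, $B_p(x,x')=O(p^{-\infty})$. Near any point of the diagonal, for every $J$,
$$B_p(x,x')=p^n\,\mathsf E(x,x')^p\sum_{j<J}p^{-j}\beta_j(x,x')+O(p^{n-J}),\qquad\beta_0(x,x)=\mathrm{Id}.\tag{3.1}$$
Here $\mathsf E$ and $\beta_j$ are smooth, and $\mathsf E$ is the section of $L\boxtimes L^*$ given by an almost holomorphic extension of the local weight. Taylor's formula gives
$$\mathsf E(x,x')=\exp\big(-\tfrac\pi2\mathrm{dist}(x,x')^2+O(\mathrm{dist}(x,x')^3)\big)\,\mathrm{Par}_{x'\to x}.\tag{3.2}$$
The transport may be taken along the segment in any smooth chart, since two such paths enclose an area $O(\mathrm{dist}^3)$.

The factor $\varrho$ is familiar from the comparison of two quantizations of one compact manifold, see Zelditch [Zel97] and Charles [Cha07]. We need a local statement. Its proof is a finite-order form of the contour deformations used in [BBS08].

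**Proposition 3.1.** *Let $W\Subset M$ be open and $b,b'\in\mathscr C_c^\infty(W,\mathrm{End}\,\varpi^*F)$. There are $c_j\in\mathscr C_c^\infty(W,\mathrm{End}\,\varpi^*F)$, with $c_0=b'^*b$, such that for every $r$ and every holomorphic $L^2$ section $f$ of $\varpi^*(L^p\otimes F)$ on $W$,*
$$\Big|\langle B_p\mathcal T_p(bf),\mathcal T_p(b'f)\rangle-\sum_{j<r}p^{-j}\langle c_jf,f\rangle_M\Big|\le C_rp^{-r}\|f\|^2_{L^2(W)}.$$

*Proof.* Use a partition of unity and (3.1). We work in a holomorphic chart of $M$ and in holomorphic frames, with $e^{-\varphi}$ the weight of $e^{-\Phi}h^L$. It suffices to expand integrals of the form
$$I=p^n\iint f(x)^*A(x,Z)f(x+Z)\,e^{-p\Psi(x,Z)}\,dx\,dZ.$$
The matrix $A$ is smooth and compactly supported, and we may take its support in $|Z|\le\delta$ with $\delta$ as small as we wish. By (2.3), the leading amplitude at $Z=0$ is $\varrho\,b'^*b$, up to the metric and volume densities.

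Put $D=\sum_jZ_j\,\partial/\partial x_j$, with $Z_j\in\mathbb C$. Since $\ell_u(1)$ preserves connections, parallel transport from $x+Z$ to $x$ is multiplication by $\exp(-\int_x^{x+Z}\partial\varphi)$. Also $D\bar D\varphi=\pi|Z|^2_{g^{TM}}$. Hence (3.2) gives
$$\Psi=\varphi+D\varphi+\tfrac12D^2\varphi+q_x(Z)+O(|Z|^3),\qquad q_x(Z)=\tfrac\pi2\big(|Z|^2_{g^{TM}}+|Z|^2_{\Theta^*g^{TX}}\big).$$

Fix $J\ge2$. For $0\le s\le1$, put
$$\Psi_s=\sum_{j\le J}\frac{(s-1)^j}{j!}D^j\Psi,\qquad A_s=\sum_{j\le J}\frac{(s-1)^j}{j!}D^jA,$$
$$I(s)=p^n\iint f(x)^*A_s\,f(x+sZ)\,e^{-p\Psi_s}\,dx\,dZ.$$
Then $I(1)=I$. Both $(\partial_s-D)\Psi_s$ and $(\partial_s-D)A_s$ are $O(|Z|^{J+1})$, and
$$\Psi_s=\varphi+sD\varphi+\tfrac{s^2}2D^2\varphi+q_x(Z)+O(|Z|^3).$$
Consequently, for small $\delta$,
$$\mathrm{Re}\,\Psi_s-\tfrac12\big(\varphi(x)+\varphi(x+sZ)\big)=q_x(Z)-\tfrac{\pi s^2}2|Z|^2_{g^{TM}}+O(|Z|^3)\ge c|Z|^2.\tag{3.3}$$

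As $f$ is holomorphic, $\partial_sf(x+sZ)=Df(x+sZ)$ and $Df^*=0$. Integrating by parts in $x$, we get
$$I'(s)=p^n\iint f(x)^*\,(\partial_s-D)\big(A_se^{-p\Psi_s}\big)\,f(x+sZ)\,dx\,dZ.$$
By (3.3) and the Cauchy–Schwarz inequality in $x$, we have $|I'(s)|\le Cp^{1-(J+1)/2}\|f\|^2_{L^2(W)}$. For large $J$ we may thus replace $I$ by $I(0)$.

In $I(0)$, both copies of $f$ are evaluated at $x$. Laplace's method expands $p^n\int A_0e^{-p(\Psi_0-\varphi)}dZ$ in integer powers of $1/p$. The coefficients are smooth in $x$, and each is independent of $J$ once $J$ is large. By (2.2), the integral of $e^{-q_x}$ against the volume form of $g^{TM}_x$ is $\varrho(x)^{-1}$. Therefore $c_0=b'^*b$. ∎

### 3.2. Proof of Theorem 1.1

Choose $\lambda<\lambda'<\lambda''<\Lambda$ such that $\chi=1$ on $\{H\le\lambda'\}$ and $\operatorname{supp}\chi\subset W:=\{H<\lambda''\}$.

*Step 1: the amplitude.* We choose the $b_j$ inductively. Each will be supported in $W$, have only non-positive Fourier modes, and have $P_0b_j$ Hermitian. For $b=\chi+p^{-1}b_1+\cdots$, Proposition 3.1 gives an expansion
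$$\|B_p\mathcal T_p(bf)\|^2-\langle(P_0b)f,f\rangle_M\sim\sum_jp^{-j}\langle d_jf,f\rangle_M.$$
The left side is real, so we may take the $d_j$ Hermitian. The first one, $d_0=\chi^2-\chi$, vanishes on $\{H\le\lambda'\}$.

Adding $p^{-j}b_j$ to $b$ leaves $d_0,\dots,d_{j-1}$ unchanged. It adds $\chi(b_j+b_j^*)-P_0b_j$ to $d_j$. With the choice $b_j=-\sum_{i\le0}P_id_j$, the new $d_j$ vanishes on $\{H\le\lambda'\}$.

Now truncate $b$ as in the theorem. For $f,f'\in\mathcal P_p$, put
$$Gf=B_p\mathcal T_p(bf),\qquad(f,f')=\langle(P_0b)f,f'\rangle_M,\qquad|f|^2=(f,f).$$
By Lemma 2.4, $|f|=(1+O(1/p))\|f\|_\chi$, and
$$|\langle Gf,Gf'\rangle-(f,f')|\le\varepsilon|f||f'|,\qquad\varepsilon=Cp^{-r}.\tag{3.4}$$
The spaces $\mathcal G_p^k$ are mutually orthogonal for $(\cdot,\cdot)$.

*Step 2: triangularity.* Let $s\in\mathcal F_p^k$ and $g\in\mathcal G_p^k$. By Lemma 2.3, $U_ps$ has only modes $\ge k$. The section $bg$ has only modes $\le k$, and its $k$-th mode is $(P_0b)g$. So (2.5) gives the exact identity
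$$\langle s,Gg\rangle=(\mathrm{Res}_{k,p}s,g).\tag{3.5}$$

It follows that $G$ maps $\bigoplus_{j<k}\mathcal G_p^j$ into $(\mathcal F_p^k)^\perp\subset\mathcal H_p$ for all $k\le\lambda p+1$. This map is injective by (3.4). On the other hand, $\dim(\mathcal F_p^k)^\perp=\sum_{j<k}\operatorname{rank}\mathrm{Res}_{j,p}$. Hence these maps $\mathrm{Res}_{j,p}$ are onto, and
$$G\Big(\bigoplus_{j<k}\mathcal G_p^j\Big)=(\mathcal F_p^k)^\perp.$$

*Step 3: conclusion.* For $g\in\mathcal G_p^k$, Step 2 lets us write $Gg=s+Gf$, with $s\in\mathcal Q_p^k$ and $f\in\bigoplus_{j<k}\mathcal G_p^j$. Since $(g,f)=0$, (3.4) gives
$$(1-\varepsilon)|f|^2\le\|Gf\|^2=\langle Gg,Gf\rangle\le\varepsilon|g||f|.$$
Thus $\|Gg-s\|\le C\varepsilon|g|$.

Let $R=\mathrm{Res}_{k,p}|_{\mathcal Q_p^k}$. By (3.5), $s=R^*g$. Together with (3.4), this shows $RR^*=\mathrm{Id}+O(\varepsilon)$. Now $\mathrm E_{k,p}=R^*(RR^*)^{-1}$ and $(g,g)=\langle bg,g\rangle_M$, which gives (1.1). The last assertion follows because the spaces $\mathcal Q_p^j$ are mutually orthogonal. ∎

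### 3.3. Jets of order at most $\sqrt p$

We first compare the discs with the normal geodesics.

**Lemma 3.2.** *As $u\to0$,*
$$\mathrm{dist}(\Theta(u),\exp u)=O(|u|^3),\qquad\Phi(u)=\pi|u|^2+O(|u|^4),\qquad\varrho(u)=1+O(|u|^2).$$
*Moreover, $\ell_u(1)^{-1}$ is $\exp(-\frac\pi2|u|^2+O(|u|^4))$ times parallel transport along the broken geodesic $\varpi(u)\to\exp u\to\Theta(u)$.*

*Proof.* Choose Kähler normal coordinates at $y=\varpi(u)$, and a frame of $L$ with weight $\varphi=\pi|z|^2+O(|z|^4)$. Then $\exp u=u+O(|u|^3)$.

If $\xi$ is a holomorphic vector field on $V$, then $\xi(\varphi+\Phi)$ is holomorphic along the leaves, because they lie in $\ker\Omega$. The fields $\tau\,\partial/\partial z_j$ lift holomorphically to $V$, and so do the holomorphic fields on the chart that are tangent to $Y$. Since $\Phi=0$ on $|\tau|=1$, the loop
$$\partial\varphi(\gamma_u(\tau))=\pi\overline{\gamma_u(\tau)}+O(|u|^3),\qquad|\tau|=1,$$
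extends meromorphically to $\mathbb D$. It has at most a simple pole at $0$, and the residue annihilates $T_yY$. The error term is $O(|u|^3)$ in every $\mathscr C^l(S^1)$.

Comparing Fourier modes gives $\gamma_u(\tau)=\tau\gamma_u'(0)+O(|u|^3)$, with $\gamma_u'(0)$ orthogonal to $T_yY$ up to $O(|u|^3)$. By (2.1), $\gamma_u(\tau)=\tau u+O(|u|^3)$, which proves the first claim.

In particular, $d\Theta$ is complex linear along $Y$. It is also symplectic, so it is an isometry there. Hence $\varrho$ attains its minimum $1$ on $Y$, which gives the claim about $\varrho$.

On the leaf, $\varphi+\Phi$ is harmonic, with boundary values $\pi|u|^2+O(|u|^4)$. It therefore equals $\Phi(u)+2\,\mathrm{Re}\,\zeta$, where $\Phi(u)=\pi|u|^2+O(|u|^4)$, and $\zeta=O(|u|^4)$ is holomorphic with $\zeta(0)=0$. In our frame, $\ell_u(1)^{-1}=e^{\zeta(1)}$. Parallel transport along the broken geodesic is $\exp\int\partial\varphi=\exp(\frac\pi2|u|^2+O(|u|^4))$. ∎

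*Proof of Theorem 1.2.* Put $\eta=(k+1)/p$ and $v=\mathcal T_p(\chi g)$.

By Lemma 3.2, $H=\pi|u|^2+O(|u|^4)$. Since $k\le\sqrt p$, we have $k-pH\le-c\sqrt p$ for $|u|\ge\frac34p^{-1/4}$. By (2.6), the part of the mass of $\chi g$ lying in $|u|\ge\frac9{10}p^{-1/4}$ is a fraction $O(e^{-c\sqrt p})$ of the total. The same holds for $\mathrm E^0_{k,p}g$.

On $|u|\le2p^{-1/4}$, the weights $e^{-p\Phi}$ and $e^{-\pi p|u|^2}$ are comparable. Computing with Gamma integrals, we obtain
$$\|g\|_\chi\asymp\|\mathrm E^0_{k,p}g\|,\qquad\big\||u|^jg\big\|_\chi\le C_j\,\eta^{j/2}\|g\|_\chi.\tag{3.6}$$
By (2.5) and Proposition 3.1,
$$\|v-B_pv\|^2=\langle(\varrho-1)\chi^2g,g\rangle_M+O(1/p)\|g\|_\chi^2\le C\eta\|g\|_\chi^2.$$
In view of Theorem 1.1, it remains to compare $v$ with $\mathrm E^0_{k,p}g$ at the points $\exp u$ with $|u|\le p^{-1/4}$.

We have $a_u=\mathrm{Id}$ for $u\in Y$. So by Lemma 3.2, the parallel transport of $v(\Theta(u))$ to $\exp u$ equals
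$$\big(1+O(|u|+p|u|^4)\big)\,(\mathrm E^0_{k,p}g)(\exp u).$$
By (3.6), this discrepancy contributes $O(\eta^{1/2}+p\eta^2)\|g\|_\chi$ in $L^2$.

The same transported vector differs from $v(\exp u)$ by at most $C|u|^3\sup(|\nabla g|+|g|)$, where the supremum is over a ball of radius $C|u|^3$ about $u$. Cauchy's estimates bound this by $C|u|^3p^{(n+1)/2}\|g\|_{L^2(B(u,p^{-1/2}))}$. After integration, the contribution is at most
$$C\sqrt p\,\big\|(|u|+p^{-1/2})^3g\big\|_\chi\le C\sqrt p\,\eta^{3/2}\|g\|_\chi\le Cp\eta^2\|g\|_\chi.$$
Adding the errors proves the theorem. ∎

## 4. Sharpness of the canonical radius

Here we prove Theorem 1.3. The idea is that averaging over $y$ forces any limit to be the one given by the flat plane, which is impossible once the flat disc overlaps itself.

Write $X=\mathbb C/\Gamma$. Sections $s$ lift to entire functions $f$ with $|s|^2=|f|^2e^{-\pi p|z|^2}$, and the origin can be placed at any point. By Riemann–Roch, $\mathrm{Res}_{k,p}$ is onto for $k\le p-2$. Let $n_k(y)=n_{k,p}(y)$ be the least value of $\|s\|^2$ among sections with $|s(z)|\sim|z-y|^k$ as $z\to y$.

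**Lemma 4.1.** *Let $0<\lambda<1$ and $k=\lfloor\lambda p\rfloor$. The functions $n_{k-1}/n_k$ are uniformly bounded on $X$, and they converge weak-$*$ to the constant $\pi/\lambda$.*

*Proof.* Let $\mathbf f$ be the vector formed by an orthonormal basis of $\mathcal H_p$, and put $D_k=|\mathbf f\wedge\mathbf f'\wedge\dots\wedge\mathbf f^{(k-1)}|^2$. Then $D_{k+1}/D_k=k!^2e^{\pi p|y|^2}/n_k$. Plücker's formula reads
$$\partial_y\partial_{\bar y}\log D_k=D_{k-1}D_{k+1}/D_k^2=k^2\,n_{k-1}/n_k.$$
The function $D_ke^{-\pi kp|y|^2}$ is positive and $\Gamma$-periodic. Hence the mean of $n_{k-1}/n_k$ is $\pi p/k$.

Translations by $\Gamma/p$ lift to isometries of $L^p$, so $n_k$ is $\Gamma/p$-periodic. It therefore only remains to prove the uniform bound.

Put $y=0$, and let $G$ solve $dd^cG=\delta_0-\omega$. For $s\in\mathcal F_p^k$, the section $s'=\nabla_{\partial_z}s-p(\partial_zG)s$ is holomorphic and lies in $\mathcal F_p^{k-1}$. Its leading coefficient is $k-p$ times that of $s$. By (1.3),
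$$\|s'\|\le C\sqrt p\,\|s\|+Cp\,\|s/d_Y\|.$$
For a small fixed $r_0$ and every $j\ge k$, the function $t^{2j-1}e^{-\pi pt^2}$ is increasing on $[0,r_0]$. Expanding $f$ in monomials on the disc of radius $r_0$ then gives $\|s/d_Y\|\le C\|s\|$. Thus $n_{k-1}\le Cp^2(p-k)^{-2}n_k\le C'n_k$. ∎

*Proof of Theorem 1.3.* By Lemma 4.1, dominated convergence and Fubini's theorem, almost every $y$ has the following property: for almost every $\lambda\in(0,1)$, the ratio $n_{k-1}(y)/n_k(y)$, with $k=\lfloor\lambda p\rfloor$, either has no limit or tends to $\pi/\lambda$.

Fix such a $y$ and place the origin there. Suppose that (1.2) holds for some $\lambda_1\in(\pi r_X^2,1)$. The convex functions
$$c_p(\lambda)=\tfrac1p\log\int\big(|u|^{2\lambda}e^{-\Phi'}\big)^pd\nu$$
converge on $[0,\infty)$ to a finite convex function $c$. We have $c(0)=0$, because $n_0\sim1/p$.

At each point $\lambda\in(0,\lambda_1)$ where $c$ is differentiable, (1.2) gives $\log(n_k/n_{k-1})\to c'(\lambda)$. Hence $c'(\lambda)=\log(\lambda/\pi)$ almost everywhere, and
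$$c(\lambda)\le\lambda\log(\lambda/\pi)-\lambda\qquad(0<\lambda<\lambda_1).\tag{4.1}$$

Take $\lambda\in(\pi r_X^2,\lambda_1)$ and $k=\lfloor\lambda p\rfloor$. Let $s_p$ be the extremal section, with lift $f_p=z^k+O(z^{k+1})$. We have $\sup|s_p|^2\le Cp\,n_k$. By (4.1), the subharmonic function $v_p=\frac1p\log|f_p/z^k|^2$ is at most $o(1)$ on the circle $\pi|z|^2=\lambda$. Since $v_p(0)=0$, it follows that $v_p\to0$ in $L^1$ of the disc $\pi|z|^2<\lambda$.

On this disc, the $\Gamma$-periodic functions $\frac1p\log|s_p|^2$ therefore converge in $L^1$ to $\lambda\log|z|^2-\pi|z|^2$. This limit is strictly increasing in $|z|$. But the disc overlaps its translate by a shortest vector of $\Gamma$, so the limit cannot be periodic. This contradiction disproves (1.2).

Finally, $\Lambda$ does not depend on $y$, so Theorem 1.1 now gives $\Lambda\le\pi r_X^2$. The solution $\Phi=\pi|w|^2(1-|\tau|^2)$ on $\{|w|<r_X\}$ gives the opposite inequality. ∎

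## 5. Jets of arbitrary order

This section proves Theorem 1.4. We show that $\mu$ is Lipschitz in Section 5.1, compare $A_p$ with $T_{\mu,p}$ in Section 5.2, and pass to the scaling limit in Section 5.3.

### 5.1. The geodesic ray and its speed

Lelong numbers of $\omega$-psh functions are bounded, so $\psi_\lambda\equiv-\infty$ for $\lambda$ larger than some $\lambda_{\max}$. The maximum principle on discs transverse to $Y$ shows that every competitor for $\psi_\lambda$ satisfies $\psi\le\lambda\log d_Y^2+C$, with a uniform $C$. Thus $\psi_\lambda$ is itself a competitor, unless it is identically $-\infty$.

**Lemma 5.1.** *The function $\mu$ is Lipschitz.*

*Proof.* We adapt the attenuation of singularities of Kiselman and Demailly [Kis78, Dem92]. Choose finitely many coordinate balls $O_j''\Subset O_j'\Subset O_j$ such that the $O_j''$ cover $X$, and write $\omega=dd^c\varphi_j$ on $O_j$.

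There is $K$ such that, for small $\delta$ and $|\xi|\le1$, the function
$$(1+K\delta)\varphi_j(z)+K|w|^2/\delta-\varphi_j(z+w\xi)$$
is psh on $O_j'\times\{|w|<\delta\}$. Indeed, the Levi form of $\varphi_j(z+w\xi)$ is at most $(1+C\delta)$ times that of $\varphi_j(z)$, plus $C|dw|^2/\delta$.

Suppose $\psi=\psi_\lambda$ vanishes at $x$. Put $\kappa(t)=t-1-\log t$, and define on $O_j'$
$$m_j(z,t)=\sup_{|\xi|\le1}\psi(z+t\xi),\qquad u_j(z)=\inf_{0<t<\delta}\big[m_j(z,t)+K\delta\,\kappa(t^2/\delta^2)\big].$$
With $t=|w|$, the sum of the bracket and $(1+K\delta)\varphi_j(z)$ is psh in $(z,w)$. By Kiselman's minimum principle [Kis78], $u_j$ is $(1+K\delta)\omega$-psh. It has three further properties.

1. Letting $t\to\delta$ gives $u_j\le0$. Taking $t=d_Y(z)$ gives $u_j\le(\lambda-K\delta)\log d_Y^2+O(1)$.
2. For some fixed $Q\ge1$, we have $m_i(z,t/Q)\le m_j(z,t)$ on overlaps. Hence $u_i\le u_j+K\delta\log Q^2$.
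3. If $|z-x|<\delta$ in the $j$-th chart, then $m_j(z,t)=0$ for $t$ near $\delta$, so the bracket decreases to $0$ there. Being convex in $\log t$, it is decreasing throughout. Hence $u_j(z)=0$.

Fix smooth functions $\theta_j\le0$ that vanish on $O_j''$ and are less than $-\log Q^2$ near $\partial O_j'$. Put
$$u(z)=\max_{j:\,z\in O_j'}\big(u_j+K\delta\theta_j\big)(z).$$
By property 2, $u$ is $(1+C\delta)\omega$-psh on $X$. By properties 1 and 3, the competitor $u/(1+C\delta)$ shows that $\mu(z)\ge\lambda-C'\delta$ whenever $\mathrm{dist}(z,x)\le c\delta$. Let $\lambda\uparrow\mu(x)$, and then exchange $x$ and $z$. ∎

Following [RW14], put $\phi_t=\sup_{\lambda\ge0}(\psi_\lambda+t\lambda)$. We view it as a function $\phi$ on $X\times(\mathbb D\setminus\{0\})$ through $t=-\log|\tau|^2$. Then $\phi_0=0$, and $\phi_t$ is increasing and $\lambda_{\max}$-Lipschitz in $t$. Moreover,
$$\phi_t\le C\quad\text{on }\{d_Y^2<e^{-t}\}.\tag{5.1}$$

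**Lemma 5.2.** *The function $\phi$ is $\omega$-psh and satisfies $(\omega+dd^c\phi)^{n+1}=0$. As $t\to0$, $\phi_t/t\to\mu$ uniformly.*

*Proof.* Let $u$ be any rotation-invariant $\omega$-psh function with $0\le u_t\le Ct$ that is bounded on $\{d_Y^2<e^{-t}\}$. By the minimum principle, $\hat u_\lambda=\inf_t(u_t-t\lambda)$ is $\omega$-psh or identically $-\infty$. Letting $t\to0$, and then taking $t=-\log d_Y^2-1$, shows that $\hat u_\lambda\le\psi_\lambda$. By Legendre duality, $u\le\phi$.

Applied to the upper semicontinuous regularisation of $\phi$, this shows that $\phi$ is $\omega$-psh and that $\hat\phi_\lambda=\psi_\lambda$. Next, replace $\phi$ on an interval $[t_1,t_2]$ by the weak geodesic with the same endpoints. The result is at least $\phi$, so it equals $\phi$. This proves the equation.

Finally, $\dot\phi_0(x)\ge\lambda$ if and only if $\hat\phi_\lambda(x)=0$. So the upper semicontinuous functions $\phi_t/t$ decrease to the continuous function $\mu$, and Dini's theorem applies. ∎

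### 5.2. Two inequalities for the weight operator

Define $\Delta$ by $\Delta f\,dv_X=dd^cf\wedge\omega^{n-1}/(n-1)!$.

**Proposition 5.3.** *For large $p$ and every $s\in\mathcal H_p$,*
$$-C\|s\|^2\le\langle(A_p-pT_{\mu,p})s,s\rangle\le C\|s\|^2-\int_X\mu\,\Delta|s|^2\,dv_X.$$

*Proof.* Write $s=\sum s_k$ with $s_k\in\mathcal Q_p^k$. We fix $p$ and $s$. The constants in the two boundedness arguments below may depend on them, while $p_0$ is a large constant depending only on the geometry.

*Lower bound.* Put $q=p-p_0$ and $\|f\|_t^2=\int|f|^2e^{-q\phi_t}dv_X$.

We use the following theorem [Ber09, BP08]. Let $\mathcal L$ be a line bundle on a projective manifold $X'$, and let it carry a family of locally bounded metrics that is jointly semipositively curved in $(x,\tau)$. Then the logarithm of the dual $L^2$-norm of any holomorphic map $\tau\mapsto\xi(\tau)\in H^0(X',K_{X'}\otimes\mathcal L)^*$ is subharmonic.

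Let $X'$ be the bundle of lines in $F^*$, with the product of $dv_X$ and the fibrewise Fubini–Study volume. Then $\mathcal H_p=H^0(X',L^p\otimes\mathcal O(1))$, and the $L^2$-norms agree up to a constant factor. The bundle $L^{p_0}\otimes\mathcal O(1)\otimes K_{X'}^{-1}$ is positively curved for large $p_0$. So the theorem applies to the norms $\|\cdot\|_t$.

Take $\xi(\tau)=\sum_k\tau^{k+n-m}\langle\cdot,s_k\rangle$. The functional $\langle\cdot,s_k\rangle$ vanishes on $\mathcal F_p^{k+1}$, so it is controlled by the normal Taylor coefficients of order at most $k$ along $Y$. Orthogonality of monomials in adapted charts, together with (5.1), gives
$$|\langle f,s_k\rangle|^2\le Ce^{t(k+n-m)}\int_{d_Y^2<e^{-t}}|f|^2dv_X\le C'e^{t(k+n-m)}\|f\|_t^2.$$
Thus the dual norm of $\xi(\tau)$ is bounded near $\tau=0$. It equals $\|s\|$ on the unit circle, so it is at most $\|s\|$ everywhere.

By Lemma 5.2, its square at $\tau=e^{-t/2}$ is
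$$\|s\|^2+t\,\big\langle(qT_{\mu,p}-A_p-(n-m))s,s\big\rangle+o(t).$$
Hence $A_p\ge qT_{\mu,p}-(n-m)$, which gives the lower bound.

*Upper bound.* Now put $q=p+p_0$. Choose $p_0$ so that $\log|S|^2$ is $q\omega$-psh for every local holomorphic section $S$ of the pull-back of $L^p\otimes F$ to $X\times\mathbb D$. Set
$$S(\tau)=\sum_k\tau^{-k}s_k,\qquad v=|S|^2e^{-q\phi},\qquad G(\tau)=\frac1{n!}\int_Xv\,(\omega+dd^c\phi_t)^n.$$
For $s_k\ne0$,
$$\tfrac1q\log\big(|s_k|^2/\sup|s_k|^2\big)\le\psi_{k/q}\le\phi_t-tk/q.$$
So $v$ and $G$ are bounded. Also $G$ is continuous, since $\phi_t$ is continuous in $t$ for the sup-norm.

We claim that $G$ is subharmonic. For smooth $\phi$ this is [Ber09, Corollary 3.2]. In general, write locally $v=e^{\alpha-\beta}$, where $\alpha$ is psh with $e^\alpha$ smooth, and $\beta$ is a bounded potential of $q(\omega+dd^c\phi)$. For smooth psh functions $\beta_j\downarrow\beta$,
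$$dd^c\big(e^{\alpha-\beta_j}(dd^c\beta_j)^n\big)\ge-e^{\alpha-\beta_j}(dd^c\beta_j)^{n+1}.$$
The Bedford–Taylor convergence theorem [BT82] and Lemma 5.2 give $dd^c\big(v(\omega+dd^c\phi)^n\big)\ge0$. The same approximation, applied on each fibre, identifies the push-forward of $v(\omega+dd^c\phi)^n$ with $n!\,G$. This proves the claim.

On the unit circle, $G=\|s\|^2$ by orthogonality. Hence $G\le\|s\|^2$ everywhere.

Write $\omega_t=\omega+dd^c\phi_t$. Integration by parts and Lemma 5.2 give
$$\int|s|^2(\omega_t^n-\omega^n)=\sum_{j<n}\int\phi_t\,dd^c|s|^2\wedge\omega_t^j\wedge\omega^{n-1-j}=nt\int\mu\,dd^c|s|^2\wedge\omega^{n-1}+o(t).$$
Since $S(e^{-t/2})=e^{tA_p/2}s$, we obtain
$$G(e^{-t/2})=\|s\|^2+t\Big[\langle(A_p-qT_{\mu,p})s,s\rangle+\int\mu\,\Delta|s|^2dv_X\Big]+o(t).$$
The bracket must be non-positive, which gives the upper bound. ∎

*Proof of Theorem 1.4.a).* By Lemma 5.1 and (1.3),
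$$\Big|\int\mu\,\Delta|s|^2dv_X\Big|\le C\|s\|\,\|\nabla s\|\le C\sqrt p\,\|s\|^2.$$
With Proposition 5.3, this proves the operator inequality. For $s\in\mathcal Q_p^k$, write
$$(\mu-k/p)s=(T_{\mu,p}-A_p/p)s+(1-B_p)(\mu s),$$
and apply (1.3) to the last term. ∎

### 5.3. The error function law

We study the unitary group of the rescaled weight operator
$$\tilde A_p=p^{-1/2}\big(A_p-p\mu(x)\big).$$
Zelditch–Zhou [ZZ19b] used the corresponding group for smooth Toeplitz operators. Here the positivity in Proposition 5.3 takes the place of smoothness.

Choose holomorphic coordinates centred and orthonormal at $x$. Choose a frame of $L$ with weight $\varphi=\pi|z|^2+O(|z|^3)$, and a holomorphic frame of $F$ that is unitary at $x$. Let $\theta$ be a cut-off equal to $1$ near $x$ and supported where $\varphi\ge\frac\pi2|z|^2$. For a function $f:\mathbb C^n\to F_x$, put
$$\iota_pf=p^{n/2}\,\theta(z)f(\sqrt pz),\qquad I_pf=B_p\iota_pf.$$

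Let $\mathcal D$ be the space of entire functions $f$ with $|f|\le Ce^{C|z|}$ for some $C$. We give it the scalar product of $L^2(e^{-\pi|z|^2})$. All limits below are uniform when this constant $C$ is fixed.

For $f\in\mathcal D$, (1.3) and the sub-mean value inequality show that $I_pf-\iota_pf$ is exponentially small, both in $W^{1,2}$ and pointwise near $x$. In particular, $\langle I_pf,I_pf'\rangle\to\langle f,f'\rangle$.

Write $l=d\mu_x=\sum(c_jz_j+\bar c_j\bar z_j)$. Its Toeplitz operator on the Bargmann space is $\hat l=\sum(c_jz_j+\pi^{-1}\bar c_j\partial_j)$.

**Lemma 5.4.** *For $f\in\mathcal D$, we have $\|\tilde A_pI_pf-I_p\hat lf\|\to0$.*

*Proof.* The functions $\mu_p(z)=\sqrt p\,(\mu(z/\sqrt p)-\mu(x))$ are bounded by $C|z|$ and converge to $l$. By dominated convergence,
$$\big\|\sqrt p\,(\mu-\mu(x))\,\iota_pf-\iota_p(lf)\big\|\to0.$$
Integrating by parts against an arbitrary holomorphic section gives $\|B_p\iota_p((\partial_j-\pi\bar z_j)f)\|\le Cp^{-1/2}$. Therefore
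$$\big\|\sqrt p\,(T_{\mu,p}-\mu(x))I_pf-I_p\hat lf\big\|\to0.\tag{5.2}$$

It remains to treat $R_p=p^{-1/2}(A_p-pT_{\mu,p}+C)$. By part a) of the theorem, $0\le R_p\le C'$. By Proposition 5.3,
$$\langle R_pI_pf,I_pf\rangle\le o(1)-p^{-1/2}\int(\mu-\mu(x))\,\Delta|\iota_pf|^2\,dv_X.$$
After rescaling, the last term converges to a constant multiple of $\int l\,\Delta_{\mathbb C^n}\big(|f|^2e^{-\pi|z|^2}\big)$. This integral is zero, because $l$ is linear. Hence
$$\|R_pI_pf\|^2\le C'\langle R_pI_pf,I_pf\rangle\to0.$$
Together with (5.2), this proves the lemma. ∎

*Proof of Theorem 1.4.b).* The group
$$(e^{it\hat l}f)(z)=e^{-t^2|c|^2/2\pi}\,e^{it\,c\cdot z}f(z+it\bar c/\pi)$$
preserves $\mathcal D$. Differentiate $e^{-it\tilde A_p}I_pe^{it\hat l}f$ in $t$ and apply Lemma 5.4. This gives
$$\big\|e^{it\tilde A_p}I_pf-I_pe^{it\hat l}f\big\|\to0\quad\text{for every }t\in\mathbb R.$$

Take a unit vector $\xi\in F_x$ and $f(z)=e^{\pi z\cdot\bar Z-\pi|Z|^2/2}\xi$. Let $e_p=p^{-n/2}B_p(\cdot,x_p)\xi$, where the frame of $L^p$ is normalised to unit length at $x_p$. Both $e_p$ and $I_pf$ have norms tending to $1$. By the reproducing property, $\langle I_pf,e_p\rangle\to1$. Thus $\|e_p-I_pf\|\to0$. Since $|l|=2|c|$,
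$$\langle e^{it\tilde A_p}e_p,e_p\rangle\to\langle e^{it\hat l}f,f\rangle=\exp\Big(it\,l(Z)-\frac{t^2|l|^2}{8\pi}\Big).$$

By Lévy's continuity theorem, the spectral measure of $\tilde A_p$ in the state $e_p$ converges to the normal law with mean $l(Z)$ and variance $|l|^2/4\pi>0$. The mass that this spectral measure gives to $[(k_p-p\mu(x))/\sqrt p,\infty)$ is $p^{-n}\langle B_p^{k_pY}(x_p,x_p)\xi,\xi\rangle$. The theorem follows. ∎
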